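\documentclass[preprint,amsmath,amssymb,a4paper]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\par\noindent{\em Proof.}\ }{\hfill$\square$\par\medskip}

\begin{document}

\title{Characterization of chaotic dynamics by the Rosenstein and Kantz methods: convergence and the least embedding dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Irregular animal calls, like many other natural signals, are commonly classified as chaotic from the rate at which neighboring points of a reconstructed attractor separate. This rate is read as the Maximum Lyapunov Exponent $\lambda_1$, often in an embedding dimension $m$ too small for the embedding theorems.

In this work we prove when that reading is correct. Let $D$ be the dimension of the invariant measure, and suppose that the most unstable direction carries entropy. For almost every observable, the Rosenstein estimate from one noise-free record converges almost surely to $\lambda_1$ as soon as $m>D$. No mixing is assumed, and the phase space may have any dimension. For rapidly mixing systems with $m<D$ the estimate tends to zero. The Kantz method needs one more coordinate: it is correct for $m\ge D+1$, whereas for $D<m<D+1$ it can give a straight line with the wrong slope $(m-D)\lambda_1$.

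The results are compared with the published analysis of the vocalization of {\em Cervus elaphus corsicanus}.
\end{abstract}

\maketitle

\section{Introduction}

The vocal folds of a mammal are coupled nonlinear oscillators, and in the field their motion is known only through one sound signal. Facchini, Bastianoni, Marchettini and Rustici \cite{fac} reconstructed a call of the Sardinian red deer in four delay coordinates. They reported a Kaplan-Yorke dimension of $2.58$ and a Maximum Lyapunov Exponent (MLE) of $0.48$, the latter obtained by the direct method of Rosenstein {\em et al.}\ \cite{ros} and Kantz \cite{kan}.

Two steps of such an analysis need justification. First, a reconstruction is guaranteed to be free of self-intersections only when the number of coordinates exceeds twice the box dimension of the attractor \cite{syc}. Second, a nearest neighbor is selected from the same orbit as the reference point, so its displacement cannot be assumed to be a generic perturbation.

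Earlier work deals mostly with the first step. A number of coordinates above the appropriate dimension of the measure suffices for estimating the correlation dimension \cite{ding} and for almost sure injectivity \cite{bgs}. The effect of self-intersections on prediction was described by Schroer {\em et al.}\ \cite{ssoy}. The closest result on exponents is due to \'Spiewak \cite{spi}. He approximates them through the exact derivative of the reconstructed map, when the number of coordinates exceeds the dimension of the whole phase space. He has also studied the convergence of the False Nearest Neighbors algorithm \cite{fnn}. Convergence theorems for exponents estimated from data concern methods that fit Jacobian matrices, for deterministic systems \cite{mera} or for systems driven by noise \cite{ell}. We know of no such theorem for the direct methods.

Here both steps are justified, and the number of coordinates that each direct method requires is determined. The work is theoretical and contains no new measurement.

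\section{Material}

The signal is modeled as $s_i=h(x_i)$, with $x_i=f^ix_0$. The map $f$ is a $C^2$ diffeomorphism of a smooth compact manifold $M\subset\mathbb R^q$ without boundary, for example the evolution of a flow over one sampling interval. Distances are Euclidean, and $M$ is scaled to have diameter at most $1$. The observable $h$ is $C^1$. The point $x_0$ is drawn from an ergodic invariant probability measure $\mu$, whose MLE $\lambda=\lambda_1$ is positive.

Through almost every $x$ passes the strong unstable manifold
\[
W(x)=\Big\{y:\ \limsup_{k\to\infty}\frac1k\ln|f^{-k}x-f^{-k}y|\le-\lambda\Big\}.
\]
Ledrappier and Young \cite{ly} construct a measurable partition $\xi$ whose atom $\xi(x)$ is a relatively compact neighborhood of $x$ in $W(x)$. They prove that the conditional measures $\mu_x$ on the atoms have an almost everywhere constant local dimension $\gamma$. They also prove that the entropy equals $\sum\lambda_k\gamma_k$, summed over the distinct positive exponents. Here $\gamma_1=\gamma$, and each $\gamma_k$ lies between $0$ and the multiplicity of $\lambda_k$.

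Two hypotheses are made throughout:
\begin{itemize}
\item[(H1)] $\gamma>0$.
\item[(H2)] $\ln\mu(B(x,r))/\ln r$ tends to a constant $D>0$ as $r\to0$, for almost every $x$.
\end{itemize}

By the entropy formula, (H1) holds for every Sinai-Ruelle-Bowen (SRB) measure, since Pesin's identity forces all the $\gamma_k$ to be maximal. It also holds for every measure with positive entropy and a single positive exponent. Some hypothesis of this kind is necessary. If $\mu$ is carried by an invariant submanifold, the transverse exponents can be made arbitrarily large without changing the signal.

Hypothesis (H2) says that the dimension of $\mu$ exists. It is automatic when no exponent vanishes, and $D$ is then the sum of the stable and unstable dimensions \cite{bps}. Zero exponents are allowed in what follows. The dimension $D$ never exceeds the Kaplan-Yorke dimension $D_L$ \cite{led}.

We call the system {\em rapidly mixing} if the correlations of Lipschitz functions, divided by the product of their Lipschitz norms, decay uniformly faster than every power of time. This property is used only in Theorem~\ref{t2}.

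The known facts that we need can be collected as follows. For every small $\delta>0$ there are a compact set $G$ with $\mu(G)>1-\delta$ and a constant $C$ such that, for $x\in G$, $0<r\le1$, $k\ge1$ and $n\ge0$,
\begin{align}
&C^{-1}r^{D+\delta}\le\mu(B(x,r))\le Cr^{D-\delta},\label{g1}\\
&C^{-1}r^{\gamma+\delta}\le\mu_x(B(x,r))\le Cr^{\gamma-\delta},\label{g2}\\
&|f^kx-x|\ge C^{-1}k^{-A},\label{g3}\\
&|f^nx-f^ny|\le Ce^{(\lambda+\delta)n}|x-y|&&(y\in M),\label{g4}\\
&|f^{-k}x-f^{-k}y|\le Ce^{-\lambda k/2}&&(y\in\xi(x)),\label{g5}\\
&|f^nx-f^ny|\ge C^{-1}e^{(\lambda-\delta)n}|x-y|&&(y\in\xi(x),\ Ce^{(\lambda+\delta)n}|x-y|\le1).\label{g6}
\end{align}
Each inequality holds almost everywhere with a finite constant $C(x)$, and $G$ is a compact set on which $C(x)$ is bounded.

Inequalities (\ref{g1}) and (\ref{g2}) express the existence of $D$ and $\gamma$. Inequalities (\ref{g4})--(\ref{g6}) are the standard estimates in Lyapunov charts \cite{ly}. Since the charts shrink at an arbitrarily small exponential rate, (\ref{g4}) is trivial when the orbit of $y$ leaves them.

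Inequality (\ref{g3}) comes from Saussol \cite{sau}. Let $\tau_r(x)$ be the first return time of $x$ to $B(x,r)$. For a Lipschitz map of positive entropy he proves that
\[
R=\liminf_{r\to0}\frac{\ln\tau_r(x)}{\ln(1/r)}
\]
is positive almost everywhere, and that it equals the lower local dimension under rapid mixing. Here $R$ is invariant and therefore constant, so we fix any $A>1/R$, independently of $\delta$. Under rapid mixing we may instead take $A=1/(D-\delta)$.

Constants $C,c>0$ may change from line to line and depend on $\delta$. In statements about a fixed observable they may also depend on $h$. Constants implied by $O(\delta)$ do not depend on $\delta$, on a second small parameter $\eta$, or on the length of the record. A {\em dyadic} number is an integer power of $2$.

\section{Computational methods}

\subsection{Attractor reconstruction}

Fix an embedding dimension $m\ge1$, denoted $D_E$ in \cite{fac}, and an integer delay $T\ge1$. The reconstructed points are $X_i=\Phi(x_i)$, where
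\[
\Phi(x)=\big(h(x),h(f^Tx),\dots,h(f^{(m-1)T}x)\big).
\]
Let $L\ge1$ be a Lipschitz constant for $\Phi$.

A property holds for {\em almost every observable} if, for every $C^1$ function $h_0$, it holds for $h=h_0+p$ with Lebesgue almost every polynomial $p$ on $\mathbb R^q$ of degree at most $2m+1$. This is the usual notion of prevalence \cite{syc}. We give $p$ independent standard Gaussian coefficients and write $\mathbb P$ for its law. Fubini's theorem is used without comment to exchange ``almost every $h$'' and ``almost every $x$''.

The first lemma is a form of the transversality estimate of \cite{syc,bgs}. Write $x^a=f^{aT}x$.

\begin{lemma}\label{l1}
Let $x\ne y$ and $r,s>0$.

(a) $\mathbb P(|h(x)-h(y)|\le r)\le Cr/|x-y|$.

(b) If $x\in G$, then $\mathbb P(|\Phi x-\Phi y|\le r)\le C(r/|x-y|)^m$.

(c) Let $x\in G$. Suppose that $z$ is at distance at least $\sigma>0$ from $z'$ and from all $x^a,y^a$ with $0\le a<m$. Then
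\[
\mathbb P\big(|\Phi x-\Phi y|\le r,\ |h(z)-h(z')|\le s\big)\le C(r/|x-y|)^m\,s\,\sigma^{-2m-1}.
\]
\end{lemma}

\begin{pf}
(a) The linear terms of $p$ give the Gaussian variable $h(x)-h(y)$ a variance of at least $|x-y|^2$.

(b) Consider the linear map
\[
p\mapsto|x-y|^{-1}\big(p(x^a)-p(y^a)\big)_{0\le a<m}.
\]
The values of $p$ at $2m$ distinct points can be prescribed freely. If the map were not onto, there would therefore be a nontrivial relation $\sum c_a\delta_{x^a}=\sum c_a\delta_{y^a}$ between point masses. The point $x$ is not periodic, by (\ref{g3}). If $y$ is not on its $f^T$-orbit, the two sides have disjoint supports. If $y=x^k$ with $k\ne0$, the finitely supported sequence $(c_a)$ is invariant under a shift by $k$. In both cases all $c_a$ vanish, so the map is onto.

Any limit of these maps as $|x-y|\to0$ has the form $p\mapsto(Dp(x^a)Df^{aT}(x)v)_a$, with $x\in G$ and $v$ a unit tangent vector. This is also onto, because the gradients of $p$ at $m$ distinct points can be prescribed freely. By compactness, the $m$-th singular value of all these maps is bounded below. Hence $\Phi x-\Phi y$ has density at most $C|x-y|^{-m}$.

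(c) Let $F$ consist of $z'$ and the points $x^a,y^a$, and put
\[
p_0(v)=\prod_{\zeta\in F}\frac{\langle v-\zeta,z-\zeta\rangle}{|z-\zeta|}.
\]
This polynomial has bounded coefficients, vanishes on $F$, and satisfies $p_0(z)\ge\sigma^{2m+1}$. Condition on the component of $p$ orthogonal to $p_0$. This determines the first event and leaves the second a conditional probability of at most $Cs\sigma^{-2m-1}$. Now apply (b).
\end{pf}

The next lemma adapts an argument given in \cite{reg} for projections of sets of small Assouad dimension.

\begin{lemma}\label{l2}
Let $m>D$ and $\kappa=4\delta/(m-D)\le1$. For almost every $h$ there are $c>0$ and a set $G'\subset G$ with $\mu(G')>1-2\delta$ such that
\[
|\Phi x-\Phi y|\ge c|x-y|^{1+\kappa}\qquad(x\in G',\ y\in G).
\]
\end{lemma}

\begin{pf}
Fix $x\in G$, and work on the event that $\Phi$ has Lipschitz constant at most a given integer $L$. Let $r\le\rho\le1$. Take a maximal $r$-separated subset of the shell $\{y\in G:\rho<|x-y|\le2\rho\}$. By (\ref{g1}) it has at most $C\rho^{D-\delta}r^{-D-\delta}$ points. If $|\Phi x-\Phi y|\le r$ somewhere on the shell, then $|\Phi x-\Phi y|\le(L+1)r$ at one of these points. By Lemma~\ref{l1}(b), this has probability at most
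\[
C_L\,\rho^{D-\delta}r^{-D-\delta}(r/\rho)^m.
\]
Letting $r\to0$ shows that $|\Phi x-\Phi y|$ is almost surely bounded away from zero on each shell. For $r=\rho^{1+\kappa}$ the bound is at most $C_L\rho^\delta$, which is summable over dyadic $\rho$. The Borel-Cantelli lemma gives the inequality with a constant $c(x,h)>0$. Take for $G'$ a set on which this constant is bounded below.
\end{pf}

\subsection{Lyapunov exponents}

Fix an integer $w\ge0$, used to exclude neighbors that are close in time. For $1\le i\le N$, let $J(i)$ minimize $|X_i-X_j|$ over $1\le j\le N$ with $|j-i|>w$. The {\em Rosenstein curve} is
\[
y_N(n)=\frac1N\sum_{i=1}^N\ln d_i(n),\qquad d_i(n)=|X_{i+n}-X_{J(i)+n}|.
\]
The estimate $\hat\lambda_N$ is its least-squares slope over a window $0\le n\le n_N$. Time is counted in samples, and $N+n_N+(m-1)T$ samples are used.

The {\em Kantz curve} of a reference point $x$ uses all neighbors in $U_\varepsilon(x)=\{y:|\Phi x-\Phi y|\le\varepsilon\}$, and averages before taking the logarithm. In the limit of a long record it is
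\[
K_\varepsilon(x,n)=\ln\left(\frac1{\mu(U_\varepsilon(x))}\int_{U_\varepsilon(x)}|h(f^nx)-h(f^ny)|\,d\mu(y)\right).
\]

The following lemma allows a small fraction of the pairs to be ignored. Part (b) is Stone's cone argument \cite{sto}.

\begin{lemma}\label{l3}
Let $\Lambda$ be a Lipschitz constant for $f$ and $f^{-1}$, and let $t>0$. For almost every $h$ and $x_0$, and all large $N$:

(a) $|\ln(d_i(n)/d_i(0))|\le(5+t\ln\Lambda)\ln N$ for all $i\le N$ and $n\le t\ln N$.

(b) The number of preimages of any index under $J$ is bounded by a constant depending only on $m$ and $w$.
\end{lemma}

\begin{pf}
By Lemma~\ref{l1}(a), the probability that $|X_i-X_j|<N^{-4}|x_i-x_j|$ for some $i<j\le2N$ is $O(N^{-2})$. Hence, for large $N$, all the ratios $|X_i-X_j|/|x_i-x_j|$ lie between $N^{-4}$ and $L$. This proves (a) and shows that the $X_i$ are distinct.

Cover $\mathbb R^m$ by finitely many cones with vertex $X_j$ and angular diameter less than $\pi/3$. Suppose that $J(i)=J(i')=j$, that $X_i$ and $X_{i'}$ lie in the same cone, and that $|X_{i'}-X_j|\le|X_i-X_j|$. Then $|X_i-X_{i'}|<|X_i-X_j|$, which forces $|i-i'|\le w$. Each cone thus contains at most $w+1$ preimages.
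\end{pf}

The main task is to show that neighbors rarely separate too slowly. We begin with one fixed neighbor $z\in M$. For $0<u\le1$ put
\[
Y(z,\rho,n,u)=\{y\in G:\ |y-z|\le\rho,\ |f^ny-f^nz|\le u\rho e^{\lambda n}\}.
\]

\begin{lemma}\label{l4}
Let $\delta\le\gamma/2$. There is $c>0$ such that, if $\rho e^{(\lambda+\delta)n}\le c$, the conditional measure $\nu$ on almost every atom of $\xi$ satisfies, for all $z$,
\[
\nu(Y(z,\rho,n,u))\le Cu^{\gamma/2}\rho^{-2\delta}e^{\gamma\delta n}\,\nu(B(z,2\rho)).
\]
\end{lemma}

\begin{pf}
We may assume that the atom contains a point $y$ of $Y=Y(z,\rho,n,u)$. Any other such point $y'$ has $|y-y'|\le2\rho$ and $|f^ny-f^ny'|\le2u\rho e^{\lambda n}$. By (\ref{g6}), $|y-y'|\le Cu\rho e^{\delta n}$. Applying (\ref{g2}) at $y$ gives
\[
\nu(Y)\le C(u\rho e^{\delta n})^{\gamma-\delta},\qquad
\nu(B(z,2\rho))\ge\nu(B(y,\rho))\ge C^{-1}\rho^{\gamma+\delta}.
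\]
The lemma follows on dividing.
\end{pf}

We now let the neighbor be chosen from the orbit itself. Let $Q$ be a large dyadic number. Call an index $j\le Q$ {\em slow} if $x_j\in G$ and there are an index $1\le i<j$ with $x_i\in G$, an integer $n\ge0$ and a dyadic $\rho$ such that:
\begin{itemize}
\item[(S1)] $Q^{-A-1}\le\rho\le Q^{-\eta}e^{-\lambda n}$ and $|x_i-x_j|\le\rho$;
\item[(S2)] at most $Q^{\gamma\eta/4}$ of the points $x_1,\dots,x_{j-1}$ lie in $B(x_i,9\rho)$;
\item[(S3)] $|x_{i+n}-x_{j+n}|\le Q^{-\eta}\rho e^{\lambda n}$.
\end{itemize}

\begin{lemma}\label{l5}
Let $\delta$ be sufficiently small in terms of $\eta$. For almost every $x_0$, the number of slow indices is $o(Q)$.
\end{lemma}

\begin{pf}
The idea is that moving $x_j$ inside its atom leaves its remote past almost unchanged. Fix $j\le Q$. The point $x_j$ has law $\mu$. Condition on its atom, with conditional measure $\nu$. If the atom misses $G$, then $j$ is not slow. Otherwise fix a point $y_0\in G$ in the atom, and set
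\[
z_l=f^{l-j}y_0\qquad\big(1\le l\le j-(\ln Q)^2\big).
\]
Condition (S1) forces $n\le(A+1)\lambda^{-1}\ln Q$. By (\ref{g5}), wherever $x_j$ lies in the atom,
\begin{equation}\label{frozen}
|x_l-z_l|+|f^nx_l-f^nz_l|\le C\Lambda^ne^{-\lambda(\ln Q)^2/2}.
\end{equation}
The right side decreases faster than every power of $Q$.

Let $I_\rho$ be the set of indices $i$ for which $B(z_i,8\rho)$ contains at most $Q^{\gamma\eta/4}$ of the $z_l$. This set does not depend on the position of $x_j$ in the atom. No point belongs to more than $Q^{\gamma\eta/4}$ of the balls $B(z_i,4\rho)$ with $i\in I_\rho$.

Suppose that $j$ is slow, with data $i,n,\rho$. By (\ref{g3}) and (S1), $j-i\ge cQ^{\eta/A}>(\ln Q)^2$, so $z_i$ is defined. Then (\ref{frozen}) and (S1)--(S3) give
\[
i\in I_\rho,\qquad x_j\in Y(z_i,2\rho,n,Q^{-\eta}).
\]
Lemma~\ref{l4} applies, because $\rho e^{(\lambda+\delta)n}\le Q^{-\eta+O(\delta)}$. There are $O(\ln^2Q)$ pairs $(n,\rho)$. For small $\delta$ and large $Q$ we obtain
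\[
\nu(j\text{ is slow})\le\sum_{n,\rho}Q^{-\gamma\eta/2+O(\delta)}\sum_{i\in I_\rho}\nu(B(z_i,4\rho))\le Q^{-\gamma\eta/8},
\]
uniformly in $j$ and in the atom. The expected fraction of slow indices is therefore at most $Q^{-\gamma\eta/8}$. This is summable over dyadic $Q$, so the fraction tends to zero almost surely.
\end{pf}

\section{Results and Discussion}

The main result is that the Rosenstein curve is asymptotically a straight line with the correct slope.

\begin{theorem}\label{t1}
Assume (H1), (H2) and $m>D$. For almost every observable, almost every $x_0$ and every $0<t<1/(D\lambda)$,
\begin{equation}\label{main}
\max_{0\le n\le t\ln N}\big|y_N(n)-y_N(0)-\lambda n\big|=o(\ln N).
\end{equation}
Consequently $\hat\lambda_N\to\lambda$ whenever $t_0\ln N\le n_N\le t\ln N$ for some $t_0>0$. The same limit holds if $n_N$ is chosen from the data as the first $n$ with $y_N(n)-y_N(0)\ge m^{-1}\ln N$.

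Without (H2), all these statements hold with $\dim M$ in place of $D$.
\end{theorem}

\begin{pf}
Fix $0<\eta<1/D-\lambda t$, and then a sufficiently small $\delta$. Let $Q$ be dyadic with $Q/2<N\le Q$. In the original phase space put
\[
\rho_i=|x_i-x_{J(i)}|,\qquad r_i=\min\{|x_i-x_j|:\ j\le N,\ |j-i|>w\}.
\]
Given $n\le t\ln N$, we discard indices $i$ in four steps. All the bounds are uniform in $n$.

{\em Step 1: the remaining neighbors are true neighbors.}
Discard $i$ unless $x_i$, $x_{J(i)}$, $x_{i+n}$ and $x_{J(i)+n}$ all lie in the set $G'$ of Lemma~\ref{l2}. By the ergodic theorem and Lemma~\ref{l3}(b), this removes $O(\delta)N$ indices.

For the others, (\ref{g3}) shows that $\rho_i$ and $|x_{i+n}-x_{J(i)+n}|$ are at least $C^{-1}N^{-A}$. Lemma~\ref{l2} and the Lipschitz bound on $\Phi$ then give
\begin{equation}\label{comp}
d_i(0)=\rho_iN^{O(\delta)},\qquad d_i(n)=|x_{i+n}-x_{J(i)+n}|\,N^{O(\delta)}.
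\end{equation}
The definition of $J(i)$ gives $d_i(0)\le Lr_i$. Hence
\begin{equation}\label{true}
r_i\le\rho_i\le N^{O(\delta)}r_i.
\end{equation}

{\em Step 2: they are close.}
By (\ref{g1}), $G$ is covered by $Cr^{-D-\delta}$ sets of diameter at most $r$. Each contains at most $w+1$ points $x_i$ with $r_i>r$. Take $r=N^{-1/(D+2\delta)}$ and discard these $o(N)$ indices. By (\ref{true}), the others satisfy
\begin{equation}\label{close}
\rho_i\le N^{-1/D+O(\delta)}.
\end{equation}

{\em Step 3: they have few competitors.}
The count used here is an elementary relative of a lemma of Benjamini and Schramm \cite{bs}. Let $V_i$ be the number of $l\le N$ with $|x_l-x_i|\le20\rho_i$.

Fix $l$ and a dyadic $r$. Consider the remaining indices $i$ with $r\le r_i<2r$ and $|x_l-x_i|\le20\rho_i$. By (\ref{true}), their points lie in a ball of radius $N^{O(\delta)}r$ in $\mathbb R^q$. A set of diameter less than $r$ contains at most $w+1$ of them, so there are at most $N^{O(\delta)}$ in all. Only $O(\ln N)$ values of $r$ occur. Summing over $r$ and $l$ gives $\sum V_i\le N^{1+O(\delta)}$, the sum being over the remaining indices. Discard the $o(N)$ indices with $V_i>N^{\gamma\eta/4}$.

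{\em Step 4: they separate at the full rate.}
Discard $i$ if $\max(i,J(i))$ is slow. By Lemmas~\ref{l5} and \ref{l3}(b), this removes $o(N)$ indices.

Let $i$ survive all four steps, and take $\rho$ dyadic with $\rho_i\le\rho<2\rho_i$. The pair $i,J(i)$, put in increasing order, satisfies (S1) by Step 1, (\ref{close}) and the choice of $\eta$. It satisfies (S2) by Step 3. It must therefore violate (S3). Together with (\ref{g4}), this gives
\[
Q^{-\eta}e^{\lambda n}\le\frac{|x_{i+n}-x_{J(i)+n}|}{\rho_i}\le Ce^{(\lambda+\delta)n}.
\]
By (\ref{comp}),
\[
\left|\ln\frac{d_i(n)}{d_i(0)}-\lambda n\right|\le(\eta+O(\delta))\ln N.
\]
The discarded indices contribute at most $(O(\delta)+o(1))\ln N$ to the average of the left side, by Lemma~\ref{l3}(a). Letting $\delta\to0$ and then $\eta\to0$ along sequences proves (\ref{main}).

A uniform error $E$ changes a least-squares slope on $0\le n\le n_N$ by $O(E/n_N)$. Hence $\hat\lambda_N\to\lambda$. For the window chosen from the data, apply (\ref{main}) with $1/(m\lambda)<t<1/(D\lambda)$. It gives $n_N/\ln N\to1/(m\lambda)$, so this window is admissible.

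Finally, (H2) was used only to count separated points and covering sets, in Lemma~\ref{l2} and in Step 2. With $\dim M$ in place of $D$ these counts hold on any compact manifold.
\end{pf}

Neither the condition on $m$ nor the length of the window can be improved in general.

\begin{theorem}\label{t2}
Assume (H1), (H2) and rapid mixing. For almost every observable, almost every $x_0$ and every $t>0$, the following hold uniformly in $1\le n\le t\ln N$.

(a) If $m>D$, then $y_N(n)-y_N(0)\le(1/D+o(1))\ln N$. Thus (\ref{main}) fails for $t>1/(D\lambda)$.

(b) If $m<D$, then $y_N(n)-y_N(0)=(1/m+o(1))\ln N$. Thus $\hat\lambda_N\to0$ whenever $n_N/\ln N$ stays between two positive constants.
\end{theorem}

\begin{pf}
Use (\ref{g3}) with $A=1/(D-\delta)$.

(a) Step 1 above now gives $d_i(0)\ge N^{-1/D-O(\delta)}$ for all but $O(\delta)N$ indices. The distances $d_i(n)$ are bounded above, and Lemma~\ref{l3}(a) controls the other indices.

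(b) Fix a small $\eta$ and a much smaller $\delta$, with $D'=D-\delta>m$. Let $Q$ be as before. Successive visits of the orbit to $G\cap B(x_i,\rho)$ are at least $c\rho^{-D'}$ apart in time. Hence, for $i\le2Q$ with $x_i\in G$,
\begin{equation}\label{count}
\#\{j\le2Q:\ j\ne i,\ x_j\in G,\ |x_i-x_j|\le\rho\}\le CQ\rho^{D'}.
\end{equation}
Summing over dyadic shells gives, for $\sigma\le1$,
\begin{equation}\label{energy}
\sum_{\substack{j\le2Q,\ x_j\in G\\0<|x_i-x_j|\le\sigma}}|x_i-x_j|^{-m}\le CQ\sigma^{D'-m}.
\end{equation}

Fix $i\le Q$ and $1\le n\le t\ln Q$, and put $b=n+(m-1)T$ and $\sigma=Q^{-\eta/(4m+2)}$. Call an index $j\le Q$, $j\ne i$, {\em admissible} if the points $x_{i+b}$, $x_{j+b}$, $x_{i+aT}$ and $x_{j+aT}$ $(0\le a<m)$ all lie in $G$. Call it {\em exceptional} if, in addition, $x_{i+b}$ is within $\sigma$ of another entry of this list.

By (\ref{g3}), that entry is not one of the $x_{i+aT}$ when $Q$ is large. By (\ref{count}) at $x_{i+b}$, there are at most $(m+1)(1+CQ\sigma^{D'})\le CQ\sigma^{D'}$ exceptional indices. The sum of $|x_i-x_j|^{-m}$ over them is at most $CQ\sigma^{D'-m}$. Indeed, (\ref{energy}) bounds the terms with $|x_i-x_j|\le\sigma$, and every other term is at most $\sigma^{-m}$.

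Consider the event that some admissible $j$ satisfies both
\[
|X_i-X_j|\le Q^{-1/m+\delta}\quad\text{and}\quad|s_{i+b}-s_{j+b}|\le Q^{-\eta}.
\]
Apply Lemma~\ref{l1}(b) to the exceptional indices. Apply Lemma~\ref{l1}(c) to the others, and sum using (\ref{energy}) with radius $1$. The event has probability at most
\[
CQ^{m\delta}\big(\sigma^{D'-m}+Q^{-\eta/2}\big),
\]
which is bounded by a negative power of $Q$. In the same way, the event that some admissible $j$ has $|X_i-X_j|\le Q^{-1/m-\eta}$ has probability at most $CQ^{-m\eta}$. These bounds remain summable over dyadic $Q$ after summation over $n$. Almost surely, therefore, only $o(Q)$ indices $i$ are affected by either event for any $n$.

The index $J(i)$ is admissible for all but $O(\delta)N$ values of $i$, as in Step 1. The covering argument of Step 2, applied to the bounded set $\Phi(M)\subset\mathbb R^m$, gives $d_i(0)\le Q^{-1/m+\delta}$ for all but $o(N)$ values. Since $d_i(n)\ge|s_{i+b}-s_{J(i)+b}|$, all remaining indices satisfy
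\[
Q^{-1/m-\eta}\le d_i(0)\le Q^{-1/m+\delta},\qquad Q^{-\eta}\le d_i(n)\le C.
\]
Use Lemma~\ref{l3}(a) for the others, and let $\delta\to0$ and then $\eta\to0$. This proves the formula. The single jump at $n=0$ contributes $O(\ln N/n_N^2)$ to the fitted slope, so $\hat\lambda_N\to0$.
\end{pf}

A mean of logarithms is insensitive to a small fraction of false neighbors. The arithmetic mean in the Kantz curve can be dominated by them. The scaling $\varepsilon^{m-D}$ for the effect of self-intersections goes back to \cite{ssoy}. The next theorem shows that it can change the slope.

\begin{theorem}\label{t3}
Assume (H1), (H2) and $m>D$. Put $\theta=\min(1,m-D)$ and fix $0<t_1<t_2<1$.

(a) For almost every observable and almost every $x$, as $\varepsilon\to0$,
\begin{equation}\label{kantz}
\ln\varepsilon+\lambda n-o(|\ln\varepsilon|)\le K_\varepsilon(x,n)\le\theta(\ln\varepsilon+\lambda n)+o(|\ln\varepsilon|),
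\end{equation}
uniformly in the window $t_1|\ln\varepsilon|\le\lambda n\le t_2|\ln\varepsilon|$. If $m\ge D+1$, the slope fitted on this window therefore tends to $\lambda$.

(b) For every $m\ge1$ and a dense set of values $D\in(m-1,m)$, there is a system satisfying (H1) and (H2) for which the upper bound in (\ref{kantz}) is an equality, for almost every observable and almost every $x$. The fitted slope then tends to $(m-D)\lambda$.
\end{theorem}

\begin{pf}
(a) We estimate separately $\mu(U_\varepsilon(x))$ and the integral $I$ in the definition of $K_\varepsilon$. Both are monotone in $\varepsilon$, so it suffices to treat dyadic $\varepsilon$ and a slightly larger window.

Let $x\in G$, and let $\rho\in[\varepsilon,1]$ be dyadic. By Lemma~\ref{l1}(b) and (\ref{g1}), the set $\{y\in U_\varepsilon(x):\rho<|x-y|\le2\rho\}$ has expected measure at most $C\rho^{D-\delta}(\varepsilon/\rho)^m$. By Markov's inequality and the Borel-Cantelli lemma, almost surely its measure is at most
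\[
\varepsilon^{D-2\delta}(\varepsilon/\rho)^{m-D}
\]
for all small $\varepsilon$ and all such $\rho$. Also $\mu(B(x,\varepsilon))\le C\varepsilon^{D-\delta}$ and $U_\varepsilon(x)\supset B(x,\varepsilon/L)$. Therefore
\begin{equation}\label{mass}
\mu(U_\varepsilon(x))=\varepsilon^{D+O(\delta)}.
\end{equation}
For $|x-y|\le2\rho$, (\ref{g4}) bounds the integrand by
\[
\varepsilon^{-O(\delta)}\min(1,\rho e^{\lambda n})\le\varepsilon^{-O(\delta)}(\rho e^{\lambda n})^\theta.
\]
Since $(\varepsilon/\rho)^{m-D}\le(\varepsilon/\rho)^\theta$, summing over the shells and the inner ball gives $I\le\varepsilon^{D-O(\delta)}(\varepsilon e^{\lambda n})^\theta$.

For the lower bound take $\delta$ much smaller than $\eta$, and put $\rho=\varepsilon^{1+\delta}$. Then $B(x,\rho)\subset U_\varepsilon(x)$ for small $\varepsilon$. Write $Y_z=Y(z,\rho,n,\varepsilon^\eta)$. If $Y_z$ is nonempty, $B(z,2\rho)$ lies in a ball of radius $3\rho$ centered in $G$. Integrating Lemma~\ref{l4} over the atoms thus gives
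\[
\mu(Y_z)\le\varepsilon^{D+\gamma\eta/2-O(\delta)}\qquad\text{for every }z.
\]
Integrate in $z$, and apply Markov's inequality and the Borel-Cantelli lemma. For almost every $x\in G$, all small $\varepsilon$ and all $n$ in the window, we get
\[
\mu\{z:x\in Y_z\}\le\varepsilon^{D+\gamma\eta/4}\le\tfrac14\mu(B(x,\rho)).
\]
By Lemma~\ref{l1}(a), the points $z$ with $|h(f^nx)-h(f^nz)|<\varepsilon^\eta|f^nx-f^nz|$ occupy an expected fraction at most $C\varepsilon^\eta$ of $B(x,\rho)$. Almost surely this fraction is eventually below $1/4$ for all $n$ in the window. The integrand is therefore at least $\varepsilon^{2\eta}\rho e^{\lambda n}$ on half of the ball, and
\[
I\ge\varepsilon^{D+2\eta+O(\delta)}\,\varepsilon e^{\lambda n}.
\]
Divide both bounds on $I$ by (\ref{mass}). Along $\delta=2^{-k}$, almost every $x$ belongs to all but finitely many of the sets $G$. Letting $\delta\to0$ and then $\eta\to0$ proves (\ref{kantz}).

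(b) Let $f$ be the product of $m$ copies of the automorphism $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, acting on $\mathbb T^{2m}$. We use the flat metric, which changes only constants. The map multiplies two orthogonal $m$-dimensional subspaces $E^u$ and $E^s$ by $e^{\lambda}$ and $e^{-\lambda}$. By \cite{ly,bps}, every ergodic measure of entropy $H>0$ satisfies (H1) and (H2), with $D=2H/\lambda$.

{\em Construction of the measure.}
We construct an ergodic measure $\mu$, with entropy arbitrarily close to a given $H_0\in(0,m\lambda)$, such that
\begin{equation}\label{spread}
\mu(B(y,r))\ge c\,|\ln r|^{-6}(r/\rho)^{2m}\mu(B(y,\rho))
\end{equation}
for every $y$ and all $0<r\le\rho\le1/2$.

For $v=v^u+v^s\in\mathbb Z^{2m}$, let $g(v)$ be the point $v^u\equiv-v^s$ of the torus. Then $f^kg(v)$ is within $|v|e^{-\lambda|k|}$ of $0$ for every $k\in\mathbb Z$. For $\ell\ge1$ let
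\[
Z_\ell=\{v\in\mathbb Z^{2m}:|v|\le C_0e^{\lambda\ell}\},
\]
with $C_0$ a large constant. Given $a\in E^u$ with $|a|\le e^{\lambda\ell}$, round $e^{\lambda\ell}a$ to a lattice point and apply the matrix $f^{-\ell}$. The result is a vector $v\in Z_\ell$ with $|v^u-a|\le Ce^{-\lambda\ell}$. The same argument works for $E^s$. Consequently, for $k\ge\ell$, the points
\begin{equation}\label{net}
f^{-k}g(v)+f^kg(v')=e^{-\lambda k}\big(v^u-(v')^s\big),\qquad v,v'\in Z_\ell,
\end{equation}
come within $Ce^{-\lambda(k+\ell)}$ of every point of $B(0,e^{-\lambda(k-\ell)})$.

Let $\pi_\ell=\beta\ell^{-3}$, with $\beta>0$ small. For $k\in\mathbb Z$ and $\ell\ge1$ take independent random integers $n_{k,\ell}$, equal to $j\ge0$ with probability $(1-\pi_\ell)\pi_\ell^j$. Let $v_k$ be the sum, over all $\ell$, of $n_{k,\ell}$ independent uniform elements of $Z_\ell$. The vectors $v_k$ are independent and identically distributed.

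Since $\sum\ell\pi_\ell<\infty$, the variable $\ln(1+|v_0|)$ has finite mean. Hence the series $\sum_kf^kg(v_k)$ converges almost surely. Its law $\mu_1$ is invariant and is a factor of a Bernoulli shift. Its entropy is at most the Shannon entropy of $v_0$, which satisfies
\[
H(v_0)\le\sum_\ell\big(H(n_{0,\ell})+\mathbb E\,n_{0,\ell}\,\ln\#Z_\ell\big)\longrightarrow0\qquad(\beta\to0).
\]

Choose an ergodic measure $\mu_0$ of entropy $H_0$, for instance a suitable Markov measure on a Markov partition. Let $\mu=\mu_0*\mu_1$ be the law of the sum of independent points with laws $\mu_0$ and $\mu_1$. It is ergodic, being a factor of the product of an ergodic system and a Bernoulli shift. Its entropy differs from $H_0$ by at most $H(v_0)$, because the sum and the second summand determine the first.

The probability that $n_{k,\ell}=j+1$ is $\pi_\ell$ times the probability that $n_{k,\ell}=j$. Inserting one extra summand into each of $v_{-k}$ and $v_k$ therefore gives, for every Borel set $B$,
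\[
\mu(B)\ge\Big(\frac{\pi_\ell}{\#Z_\ell}\Big)^2\sum_{v,v'\in Z_\ell}\mu\big(B-f^{-k}g(v)-f^kg(v')\big).
\]
Take $k-\ell=\lfloor|\ln\rho|/\lambda\rfloor$, with $\ell\ge1$ the least integer for which the error in the statement following (\ref{net}) is less than $r$. Then $e^{2\lambda\ell}\le C\rho/r$, and these translates of $B=B(y,r)$ cover $B(y,\rho)$. Since $\#Z_\ell\le Ce^{2m\lambda\ell}$, this proves (\ref{spread}). The choice of $H_0$ and $\beta$ places $D$ in any prescribed open subinterval of $(m-1,m)$.

{\em The Kantz curve of this measure.}
Fix a typical point $x$. The gradients of $p$ at the $m$ points $x^a$ are free, so for almost every $h$ the restriction of $D\Phi(x)$ to $E^s$ is invertible. The implicit function theorem gives a Lipschitz map $\psi$ from a neighborhood of $0$ in $E^u$ to $E^s$, with $\psi(0)=0$, such that
\[
y(u)=x+u+\psi(u)\quad\text{satisfies}\quad\Phi(y(u))=\Phi(x).
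\]
Fix $\omega\in E^u$ of length $1/4$. By Lemma~\ref{l1}(a) and the Borel-Cantelli lemma, almost surely $|h(f^nx+\omega)-h(f^nx)|\ge n^{-2}$ for all large $n$.

Let $n$ lie in the window and put $\rho=e^{-\lambda n}$. For $|u-\rho\omega|\le n^{-3}\rho$, the ball $B(y(u),\varepsilon/L)$ is contained in $U_\varepsilon(x)$. Its image under $f^n$ lies within
\[
n^{-3}+C\rho^2+\varepsilon e^{\lambda n}=o(n^{-2})
\]
of $f^nx+\omega$. On this ball the integrand of $I$ is therefore at least $n^{-2}/2$.

Since $|y(u)-y(u')|\ge|u-u'|$, we can choose at least $c(n^{-3}\rho/\varepsilon)^m$ disjoint balls of this kind. Each center is within $C\rho$ of $x$. By (\ref{spread}), each ball has measure at least $c|\ln\varepsilon|^{-6}(\varepsilon/\rho)^{2m}\mu(B(x,\rho))$. With (H2), this gives
\[
I\ge\varepsilon^{o(1)}(\varepsilon/\rho)^m\rho^D=\varepsilon^{D+o(1)}(\varepsilon e^{\lambda n})^{m-D}.
\]
Division by (\ref{mass}) gives the lower bound that matches the upper bound in (\ref{kantz}).
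\end{pf}

Table~\ref{tab} summarizes the three theorems. On the systems of Theorem~\ref{t3}(b) the two methods converge to different numbers, although they are applied to the same reconstruction.

\begin{table}
\caption{\label{tab}Limits of the fitted slope under (H1) and (H2), on the windows specified in the theorems.}
\begin{ruledtabular}
\begin{tabular}{lcc}
Embedding dimension & Rosenstein & Kantz\\
\hline
$m<D$, with rapid mixing & $0$ & not treated\\
$D<m<D+1$ & $\lambda_1$ & can be $(m-D)\lambda_1$\\
$m\ge D+1$ & $\lambda_1$ & $\lambda_1$\\
\end{tabular}
\end{ruledtabular}
\end{table}

We return to the red deer. Suppose that the call is described by the model of Sec.~II and that the reported value $D_L=2.58$ is accurate. Then $D\le2.58$, and the choice $m=4$, $T=8$ made in \cite{fac} satisfies the conditions of both Theorem~\ref{t1} and Theorem~\ref{t3}(a). This is so however many degrees of freedom the vocal apparatus has. The classical embedding criterion would require six coordinates for an attractor of that box dimension. Three coordinates would already suffice for the Rosenstein method. For the Kantz method they would not, since there are systems of nearly this dimension on which it returns about $0.42\lambda_1$.

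The theorems also suggest a check on the fitting window. With $N=9455$ and $D=2.58$, the rise allowed by Theorem~\ref{t2}(a) is about $(\ln N)/D=3.5$. A slope of $0.48$ per iteration over the $20$ iterations fitted in \cite{fac} would give a rise of $9.6$. The time unit of the published exponent is not specified, and an asymptotic bound is only indicative at this record length. The comparison therefore does not refute that value, but its unit and window should be checked before it is used to identify individuals.

\section{Concluding remarks}

Under (H1) and (H2), the Rosenstein algorithm in its usual form recovers the Maximum Lyapunov Exponent from a single scalar record whenever the embedding dimension exceeds the dimension of the invariant measure. Its fitting window can be chosen from the data. Both the threshold and the maximal window are sharp for rapidly mixing systems. The threshold that guarantees the Kantz slope is higher by one.

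The results concern stationary signals without noise, and they give no error bar for a record of given length. The borderline case $m=D$ remains open. The measures of Theorem~\ref{t3}(b) are not SRB measures, and it would be useful to know whether the same bias occurs for the physical measure of a vocal fold model.

\end{document}
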